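# Zeros and strong asymptotics of matrix orthogonal polynomials for general Hermitian polynomial potentials

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P_N$ be the monic matrix orthogonal polynomial of degree $N$ for the weight $e^{-NQ/2}Be^{-NQ/2}$ on $\mathbb R$, where $Q$ is a Hermitian matrix polynomial. Alves found the limiting zero distribution of the entries of $P_N$ for a class of commuting $2\times2$ weights of genus zero, assuming that the equilibrium measure is one-cut regular. We find it whenever the characteristic polynomial of $Q$ is irreducible, for any size and genus. We make no assumption on the equilibrium measure, and $B$ may be measurable and need not commute with $Q$. We obtain the optimal rate $O(1/N)$ for smooth test functions, and we also treat minors. Finally, we prove strong asymptotics without assuming irreducibility. The Szegő weight is built from Schur complements of $B$, taken in the order of the equilibrium densities.

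## 1. Introduction

### 1.1. Setting and earlier results

We make two assumptions throughout.

- $Q$ is a $d\times d$ matrix polynomial with Hermitian coefficients, and the least eigenvalue of $Q(t)$ tends to $+\infty$ as $t\to\pm\infty$.
- $B$ is a measurable positive definite matrix function on $\mathbb R$, with $\|B(t)\|\le C(1+|t|)^C$ and $B^{-1}$ locally bounded.

Put $W_N=e^{-NQ/2}Be^{-NQ/2}$. Let $P_N$ be the monic matrix polynomial of degree $N$ with
$$\int_{\mathbb R}P_N(t)W_N(t)\,t^j\,dt=0,\qquad 0\le j<N .$$

Strong asymptotics for scalar varying exponential weights are due to Deift, Kriecherbauer, McLaughlin, Venakides and Zhou [8]. For a scalar potential and an analytic matrix factor $B$, they were obtained by Deaño and Román [6] in the one-cut case and by Lahiry [15] for regular multi-cut measures.

For non-scalar $Q$, the best result I know is that of Alves [1]. It concerns
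$$Q=Q_0I+Q_1\begin{pmatrix}-\mathsf az&1\\1&0\end{pmatrix},\qquad Q_0,Q_1\in\mathbb R[z],\quad \mathsf a>0, \tag{1.1}$$
with $B$ a polynomial of the same form. The spectral curve then has genus zero. Assuming that the equilibrium measure is one-cut regular, Alves proves strong asymptotics and finds the limiting zero distribution of the entries [1, Theorem 1.7]. For the motivating Toda weight, with $Q_0=z^2$ and $Q_1=\mathsf t_0$, the assumption is proved for large $\mathsf t_0$. More general weights and positive genus are left open [1, Remark 1.10].

There are related results for non-Hermitian weights from tiling models. Groot and Kuijlaars [11] studied the determinant and one entry in a $2\times2$ model. Kuijlaars [14] obtained strong asymptotics and the zeros of the determinant in a $3\times3$ model of genus one. For non-varying weights on Riemann surfaces, see [2, 16].

### 1.2. The spectral curve

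Vectors are rows. Let $\chi(z,y)=\det(y-Q(z))$. Let $X$ be the disjoint union of the compact Riemann surfaces of the distinct irreducible factors of $\chi$. It carries the meromorphic functions $z,y$, a complex conjugation, and the meromorphic eigenprojection $\Pi(x)$ of $Q(z(x))$ for the eigenvalue $y(x)$. Write $X_z$ for the fibre over $z$, put $D=X_\infty$, and let $\Lambda$ be the part of $X$ over $\mathbb R$. A prime denotes $d/dz$.

By Rellich's theorem [13, Ch. II, §6], a holomorphic matrix family that is Hermitian on the real axis is diagonalizable near each real point, with holomorphic eigenvalues and eigenprojections. Apply this to $Q(z)$ and to $w^{\deg Q}Q(1/w)$. It follows that over $\mathbb R\cup\{\infty\}$ the covering is unramified, and $\Pi$ is holomorphic and is an orthogonal projection. Thus $\Lambda$ is a union of copies of $\mathbb R$, on which $y$ is real. At each point of $D$, $y$ has a pole of even order with positive leading coefficient.

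Let $Y$ be the polar divisor of $\Pi$. Let $\mathcal E\subset\mathbb C\setminus\mathbb R$ be the finite set consisting of $z(Y)$ and the branch values. For $z\notin\mathcal E$ the projections $\Pi(x)$, $x\in X_z$, are complementary, and $Q(z)=\sum_{X_z}y\Pi$. The row spaces of $\Pi$ extend to a holomorphic subbundle $E\subset X\times\mathbb C^d$, of rank $m(x)$. If $\chi$ is irreducible, then $X$ is connected and $m=1$.

Define
$$G=\sup\{u:\ u\text{ subharmonic on }X\setminus D,\ \ u\le\log^+|z|+O(1),\ \ u\le y/2\text{ on }\Lambda\}, \tag{1.2}$$
and put $g=2\,\partial G/\partial z$. By Lemma 3 below, the *equilibrium measure* $\mu=\frac1{2\pi}\Delta G$ has a density $\rho$ on $\Lambda$, and its support $S$ is a finite union of compact intervals.

List the values of $G$ on $X_z$ as $G_1(z)\ge\dots\ge G_d(z)$, counting $x$ with multiplicity $m(x)$ times its ramification index. Put
$$\Phi_k=G_1+\dots+G_k,\qquad \nu_k=\frac1{2\pi k}\Delta\Phi_k .$$
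The function $\Phi_k$ is continuous, subharmonic, and equal to $k\log|z|+O(1)$ at infinity. Hence $\nu_k$ is a probability measure on $\mathbb C$ without atoms. It does not depend on $B$.

### 1.3. New results

**Theorem A.** *Let $1\le k\le d$, and assume one of the following:*

1. *$k=d$;*
2. *$k=1$ and $\chi$ is irreducible;*
3. *$\chi$ is irreducible and its Galois group over $\mathbb C(z)$ is the full symmetric group.*

*There are $N_0$ and $C$, depending only on $Q$ and $B$, with the following property. Let $N\ge N_0$, and let $L\in\mathbb C^{k\times d}$ and $\tilde L\in\mathbb C^{d\times k}$ have rank $k$. Then $A_N=\det(LP_N\tilde L)$ is not identically zero, and for every $\varphi\in C^2(\hat{\mathbb C})$,*
$$\Big|\sum_{A_N(\zeta)=0}\varphi(\zeta)-kN\int\varphi\,d\nu_k\Big|\le C\sup|\Delta_{\rm sph}\varphi| . \tag{1.3}$$
*Zeros are counted with multiplicity, $kN-\deg A_N$ of them are placed at $\infty$, and $\Delta_{\rm sph}$ is the spherical Laplacian.*

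In particular, if $\chi$ is irreducible, the zeros of every entry have the limiting distribution $\nu_1$. The number of these zeros in a compact set disjoint from $\operatorname{supp}\nu_1$ stays bounded.

Irreducibility cannot simply be dropped in case 2, since for diagonal $Q$ and $B$ the off-diagonal entries vanish. Nor can $C$ be replaced by $o(1)$: for $k=1<d$, any point outside $\operatorname{supp}\nu_1$ is a zero of $A_N$ for a suitable $\tilde L$.

For the determinant the limit is $\nu_d=\frac1d z_*(m\mu)$. For the entries it is as follows.

**Proposition 1.** *Let $\chi$ be irreducible, $d\ge2$, and $\Gamma=\{G_1=G_2\}$. Apart from a countable set, $\Gamma$ is a union of analytic arcs in $\mathbb C\setminus\mathbb R$, and*
$$\nu_1=\rho(x_*(t))\,dt\big|_{\mathbb R}+\frac1{2\pi}\,|g(x^+)-g(x^-)|\,|dz|\big|_{\Gamma}. \tag{1.4}$$
*Here $x_*(z)$ is the point of $X_z$ at which $G$ is largest, and $x^\pm$ are its limits from the two sides of $\Gamma$.*

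**Corollary 2.** *Theorem 1.7 of [1] holds for every admissible potential (1.1) with $Q_1\not\equiv0$, without the one-cut regularity assumption, and with the rate (1.3). In particular, it holds for the Toda weight for all $\mathsf a>0$ and $\mathsf t_0\neq0$.*

The second main result is Theorem B, stated in Section 3. It gives strong asymptotics of $P_N$ off $S$, its $L^2$ asymptotics on $\mathbb R$, and the asymptotics of its norms, for all $Q$ and $B$ as in §1.1. Its errors are $o(1)$. It does not recover the $O(1/N)$ errors that [1] obtains under its stronger hypotheses.

**Sources of the methods.** The passage to the spectral curve is as in [1, 5, 11]. Theorem B follows Widom's extremal method [20]. Its trial polynomials combine the lenses of [8], non-analytic extensions as in [17], and a Hörmander correction as in [12]. The rate (1.3) comes from the Wronskian argument in Cartan's second main theorem [4].

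Constants $c,C>0$ are independent of $N$ and may change from line to line.

## 2. The equilibrium problem

Subscripts $\pm$ denote boundary values from $\pm\operatorname{Im}z>0$. We use standard potential theory from [18, 19]. Statements like the next lemma are known in related settings [1, 3, 7], and the proof is the usual inner variation.

**Lemma 3.**

(a) *$G$ is subharmonic, locally Lipschitz and invariant under conjugation on $X\setminus D$. The function $G-\log|z|$ is harmonic near $D$.*

(b) *$R=(g-y'/2)^2$ extends meromorphically to $X$. It is finite and real on $\Lambda$ and has a pole at each point of $D$.*

(c) *$\mu$ is carried by $\Lambda$ and has density $\rho=\pi^{-1}\sqrt{\max(-R,0)}$. Its support $S$ is a finite union of compact intervals and meets every component of $X$. On $S$ we have $g_\pm=y'/2\mp i\pi\rho$.*

(d) *$G=y/2$ on $S$, and $G<y/2$ at all but finitely many points of $\Lambda\setminus S$.*

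*Proof.* The function $\log^+|z|-C$ competes in (1.2). For any competitor $u$, the function $\max_{X_z}u$ is subharmonic on $\mathbb C$, has logarithmic growth, and is bounded above on $[-1,1]$ independently of $u$. Comparison with the Green function of $\hat{\mathbb C}\setminus[-1,1]$ gives $u\le\log^+|z|+C$ uniformly in $u$.

So the upper regularization $G^*$ is subharmonic and equals $G$ outside a polar set. An interval with a polar set removed is non-thin at every point of the interval. Hence $G^*\le y/2$ on $\Lambda$, and $G=G^*=\log^+|z|+O(1)$.

The contact set $\{x\in\Lambda:G=y/2\}$ is compact. Near any other point, the Poisson modification of $G$ in a small disc is again a competitor, so $G$ is harmonic there. Thus $S$ lies in the contact set. The bounded harmonic function $G-\log|z|$ extends across $D$. Invariance under conjugation follows from (1.2).

Fix a point of $\Lambda$ over $t_0$, and a small disc centred there in the coordinate $z$. Let $\nu$ be the restriction of $\mu$ to the disc, and let $U^\nu(z)=-\int\log|z-t|\,d\nu(t)$. The measure $\nu$ has finite logarithmic energy $\mathcal I(\nu)$, because $G$ is locally bounded.

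In the disc, $G=-U^\nu+\operatorname{Re}h$ with $h$ holomorphic and real on the diameter. Put $V=y/2-h$. Then $U^\nu+V\ge0$ on the diameter, with equality $\nu$-a.e.

Let $\phi$ be real, smooth and compactly supported in the diameter, and put $\nu_\epsilon=(\mathrm{id}+\epsilon\phi)_*\nu$. The energy is nonnegative on measures of total mass zero, so for small $|\epsilon|$,
$$\mathcal I(\nu_\epsilon)-\mathcal I(\nu)+2\int V\,d(\nu_\epsilon-\nu)=\mathcal I(\nu_\epsilon-\nu)+2\int(U^\nu+V)\,d\nu_\epsilon\ge0 .$$
Differentiating the left side at $\epsilon=0$ gives
$$\iint\frac{\phi(t)-\phi(s)}{t-s}\,d\nu(t)\,d\nu(s)=2\int V'\phi\,d\nu .$$
By linearity this holds for complex $\phi$.

Take $\phi(t)=\kappa(t)/(z-t)$, where $z\notin\mathbb R$ and the cutoff $\kappa$ equals $1$ near $t_0$. Put $\mathcal C(z)=\int d\nu(t)/(z-t)$. Up to functions holomorphic near $t_0$, the two sides equal $\mathcal C^2$ and $2V'\mathcal C$. Hence $R=(\mathcal C-V')^2$ is holomorphic near $t_0$.

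The function $R$ is meromorphic off $S$, and real on $\Lambda$ by symmetry. It has poles on $D$ because $g=z^{-1}+O(z^{-2})$ there. This proves (b).

In particular $\mathcal C$ is bounded near $t_0$, and Stieltjes inversion gives the formulas for $\rho$ and $g_\pm$. Since $R$ has finitely many zeros, $S$ is a finite union of intervals. It meets each component of $X$ by the minimum principle. Since $\rho$ is bounded, $G$ is continuous, and since $g$ is bounded near $S$, $G$ is locally Lipschitz.

Finally, on $\Lambda\setminus S$ the square of the derivative of $y/2-G$ is $R$. So $y/2-G$ has finitely many zeros there. ∎

Choose $T$ with $z(S)\subset[-T,T]$, and put
$$\mathcal D=\hat{\mathbb C}\setminus([-T,T]\cup\mathcal E).$$
The function $g$ is holomorphic on the part of $X$ over $\mathcal D$. Every loop in $\hat{\mathbb C}\setminus\mathcal E$ can be deformed off $[-T,T]$. So continuation in $\mathcal D$ realizes the whole monodromy group of $X$, which is the Galois group of $\chi$.

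**Lemma 4.** *Let $\chi$ be irreducible. Let $x_1(z),x_2(z)$ be distinct local inverses of $z$ on a disc in $\mathcal D\setminus\{\infty\}$, and write $y_j,R_j,g_j$ for the values at $x_j$. Then*
$$y_1'\not\equiv y_2',\qquad R_1\not\equiv R_2,\qquad g_1\not\equiv g_2 .$$

*Proof.* Suppose $y_1-y_2$ is a constant $\gamma$. Then the monic irreducible polynomials $\chi(z,y+\gamma)$ and $\chi(z,y)$ share a root, so they coincide. Comparing coefficients of $y^{d-1}$ gives $\gamma=0$, which is impossible for distinct branches.

Suppose $R_1\equiv R_2$, and continue this identity along any path to a neighbourhood of $\infty$. Both functions $y_j'/2-g_j$ tend to $+\infty$ along the positive axis. Having equal squares, they are equal, so $y_1'-y_2'=O(z^{-2})$. Thus all branches of the algebraic function $y_1-y_2$ are bounded. It is therefore constant, a contradiction.

Suppose $g_1\equiv g_2$. The monodromy is transitive, so we can continue in $\mathcal D$ until $x_1$ borders, from above, an interval on which $\rho>0$. There $g_{2,+}=g_{1,+}$ is not real, so $x_2$ also borders $S$. Taking real parts gives $y_1'=y_2'$, a contradiction. ∎

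*Proof of Proposition 1.* Consider a real interval that contains no projection of an endpoint of $S$. On it, the difference $G(x_1(t))-G(x_2(t))$ of two branches is real analytic.

If the difference vanished identically, then up to relabelling we would have $y_1'\equiv y_2'$, or $g_1\equiv g_2$, or $y_1'/2\equiv g_2$, according to which points lie in $S$. Lemma 4 excludes the first two cases. The third fails after continuation through the upper half-plane to $\infty$. So $\Gamma\cap\mathbb R$ is countable.

Near a real point outside $\Gamma$ we have $\Phi_1=G\circ x_*$. This gives the first term of (1.4).

Off $\mathbb R\cup\mathcal E$, the differences of the branches of $G$ are harmonic, and nonconstant by Lemma 4. Apart from a discrete set, the union of their zero sets is locally one analytic arc. On each side of the arc, $\Phi_1$ is a single branch. Its normal derivative jumps by $|g(x^+)-g(x^-)|$, and Green's formula gives the second term.

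The remaining points form a countable set, which $\nu_1$ does not charge. ∎

*Proof of Corollary 2.* The discriminant $Q_1^2(\mathsf a^2z^2+4)$ is not a square, so $\chi$ is irreducible. In the coordinate of [1], $X=\hat{\mathbb C}$ and $z=(x-1/x)/\mathsf a$.

The measure $\mu$ has mass $2$. The function $G+U^\mu+\log|x|$ is bounded and harmonic on $\mathbb C\setminus\{0\}$, hence constant. By Lemma 3(d), $\mu/2$ satisfies the Euler–Lagrange conditions that characterize the equilibrium measure of [1].

Thus $G(-1/x)-G(x)=2\mathcal W(x)$, with $\mathcal W$ as in [1]. Since $z$ maps $\{\mathcal W=0\}\setminus\{0\}$ two-to-one onto $\Gamma$, (1.4) is the measure in [1, Theorem 1.7]. Now apply Theorem A. ∎

## 3. The Szegő problem

### 3.1. The slit surface

Glue two copies of $X$ crosswise along $S$. This gives a double cover $\hat X$, branched at the endpoints of $S$, with sheet interchange $x\mapsto x^\sharp$. Identify $\Omega=X\setminus S$ with the first copy. Its boundary $\partial\Omega\subset\hat X$ consists of analytic Jordan curves and covers $S$ twice.

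Let $\Omega'$ be $\overline\Omega$ together with thin collars in the second copy. Near $S$ put
$$\psi=G-\tfrac12\operatorname{Re}y .$$
This function vanishes on $S$ and is invariant under conjugation. By Schwarz reflection, the formula
$$G(x^\sharp)=G(x)-2\psi(x) \tag{3.1}$$
extends $G$ harmonically from $\Omega\setminus D$ to $\Omega'\setminus D$.

The surface $\Omega'$ has no compact component. On such a surface every divisor is the divisor of a meromorphic function (Weierstrass), and there are holomorphic $1$-forms with arbitrary periods (Behnke–Stein); see [10, §§26, 28].

Fix cycles $\gamma_j$ that avoid $D$ and form a basis of $H_1(\Omega',\mathbb Z)$. Fix holomorphic forms $\omega_j$ with $\int_{\gamma_l}\omega_j=2\pi i\delta_{jl}$. The form $g\,dz$ has purely imaginary periods, and its only singularities are simple poles of residue $-1$ on $D$. Choose $\beta_{N,j}\in[0,1)$ such that $Ng\,dz+\sum_j\beta_{N,j}\omega_j$ has periods in $2\pi i\mathbb Z$.

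Exponentiating a primitive gives a meromorphic function $\Psi_N$ on $\Omega'$, with divisor $-ND$, such that
$$d\log\Psi_N=Ng\,dz+\sum_j\beta_{N,j}\omega_j,\qquad \log|\Psi_N|=NG+\sum_j\beta_{N,j}h_j. \tag{3.2}$$
Here $h_j=\operatorname{Re}\int\omega_j$ are fixed harmonic functions. After shrinking the collars, $|\Psi_N|\asymp e^{NG}$ on $\Omega'$.

### 3.2. The Hardy space

Let $\mathcal O$ be the space of meromorphic sections of $E$ near $\overline\Omega$ whose poles are bounded by $Y$. Let $H$ be its closure in the norm
$$\|F\|_H^2=\int_S\big(|F_+|^2+|F_-|^2\big)\,dt .$$
Let $\delta(z)$ be the spherical distance from $z$ to $\mathbb R\cup\{\infty\}\cup\mathcal E$.

**Lemma 5.**

(a) *Each $F\in H$ defines a meromorphic section on $\Omega$, with poles bounded by $Y$. Its principal parts depend continuously on $F$. It is bounded by $C_K\|F\|_H$ on each compact set $K\subset\Omega\setminus Y$, and $|F(x)|\le C\|F\|_H\,\delta(z(x))^{-C}$.*

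(b) *The sections in $\mathcal O$ that vanish to a prescribed order at finitely many prescribed points of $\partial\Omega$ are dense in $H$.*

*Proof.* (a) Take a holomorphic function $\phi$ on $\Omega'$ whose divisor is $Y$ plus the endpoints of $S$. On $\partial\Omega$ we have $|\phi|^2ds\le C|dz|$, where $ds$ is arc length for a smooth metric on $\hat X$.

For $F\in\mathcal O$, the function $|\phi F|^2$ is subharmonic. The usual bound for the Poisson kernel gives
$$|\phi F|^2(x)\le C\|F\|_H^2/\operatorname{dist}(x,\partial\Omega).$$
All the assertions follow, because $\operatorname{dist}(x,\partial\Omega\cup Y)\ge c\,\delta(z(x))$.

(b) Given $x_0\in\partial\Omega$, take $\phi$ on $\Omega'$ with divisor $x_0$. Near $0$, the set $\phi(\overline\Omega)$ is one side of a smooth arc. Let $w\to0$ along the outer normal.

Then $\phi/(\phi-w)$ is holomorphic near $\overline\Omega$ and uniformly bounded on $\overline\Omega$. It vanishes at $x_0$ and tends to $1$ at every other point. Multiply $F\in\mathcal O$ by a fixed number of such factors and use dominated convergence. ∎

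For a section $s$, write $\operatorname{Tr}s(z)=\sum_{x\in X_z}s(x)$. Define
$$H_N=\{F\in H:\ \operatorname{Tr}(F\Psi_N)\text{ has no pole in }\mathcal E\}.$$
The *leading coefficient* of $F\in H_N$ is the row vector $a=\lim_{z\to\infty}z^{-N}\operatorname{Tr}(F\Psi_N)$.

For $\xi\in D$ put $\lambda_N(\xi)=\lim_{x\to\xi}z^{-N}\Psi_N$. Then $F$ has leading coefficient $a$ exactly when $F(\xi)=a\Pi(\xi)/\lambda_N(\xi)$ for all $\xi\in D$. Put
$$|a|_N^2=\sum_{\xi\in D}|a\Pi(\xi)|^2\,|\lambda_N(\xi)|^{-2}.$$

Let $\mathcal JF$ consist of the principal parts of $F$ at $Y$ and its values on $D$. The map $\mathcal J$ is continuous, has finite rank, and does not depend on $N$. Both membership in $H_N$ and the leading coefficient depend only on $\mathcal JF$.

For row vectors and row-valued functions, put
$$\langle u,v\rangle_t=uB(t)v^*,\qquad \langle f,\tilde f\rangle_B=\int_{\mathbb R}\langle f,\tilde f\rangle_t\,dt .$$
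If $p$ is a row polynomial of degree at most $N$, then $\hat p=p(z)\Pi/\Psi_N$ belongs to $H_N$. Its leading coefficient is the coefficient of $z^N$ in $p$. Since $|\Psi_N|\asymp e^{Ny/2}$ on $\partial\Omega$,
$$\|\hat p\|_H\le C\|pe^{-NQ/2}\|_B . \tag{3.3}$$

### 3.3. The Szegő norm

Let $x_j(t)$ parametrize the lines of $\Lambda$, and put $y_j=y\circ x_j$ and $\rho_j=\rho\circ x_j$. By Lemma 3, the set $z(S)$ with finitely many points removed is a finite union of open intervals $J$, called *cells*, with the following property. On each cell, every $\rho_j$ and every difference $\rho_i-\rho_j$ is real analytic and vanishes either identically or nowhere.

On a cell $J$, let $r_1>r_2>\cdots$ be the distinct positive functions among the $\rho_j$. Let $\Theta_l(t)$ be the orthogonal projection for $\langle\,,\rangle_t$ whose kernel is
$$V_l(t)=\bigoplus_{j:\,\rho_j>r_l}E_{x_j(t)}.$$
For $F\in H$ and $t\in J$, put
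$$T^\pm_{N,l}F=\Theta_l\Big(\sum_{j:\,\rho_j=r_l}(F\Psi_N)_\pm(x_j)\,e^{-Ny_j/2}\Big),\qquad T_NF=\sum_{l,\pm}T^\pm_{N,l}F .$$
Put $T_NF=0$ outside the cells. Define a Hilbert norm on $H$ by
$$\|F\|_N^2=\sum_{J,l,\pm}\int_J|T^\pm_{N,l}F|_t^2\,dt . \tag{3.4}$$

The vector to which $\Theta_l$ is applied is orthogonal to $V_l$ for the Euclidean product. Also $B\asymp I$ on $z(S)$. Hence $\|F\|_N\asymp\|F\|_H$ and $\|T_NF\|_B\le C\|F\|_H$.

Let $F_{N,a}$ be the element of $H_N$ with leading coefficient $a$ that minimizes $\|\cdot\|_N$. It exists, is unique, and satisfies
$$\|F_{N,a}\|_N\asymp|a|_N . \tag{3.5}$$
Indeed, the lower bound follows from Lemma 5(a). For existence and the upper bound, use the competitor $\sum_{\xi\in D}\phi_\xi\,\lambda_N(\xi)^{-1}a\Pi(\xi)\Pi$, where $\phi_\xi$ has divisor $Y+D-\xi$ and $\phi_\xi(\xi)=1$.

**Theorem B.** *Let $Q$ and $B$ be as in §1.1. As $N\to\infty$, uniformly in the row vector $a\ne0$:*

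(a) $\ \|aP_Ne^{-NQ/2}-T_NF_{N,a}\|_B=o(|a|_N)$;

(b) *$\ aP_N(z)\Pi/\Psi_N=F_{N,a}+o(|a|_N)$, locally uniformly on $\Omega\setminus Y$;*

(c) $\ \int_{\mathbb R}aP_NW_NP_N^*a^*\,dt=(1+o(1))\|F_{N,a}\|_N^2$.

Summing (b) over a fibre gives, for finite $z\notin z(S)\cup\mathcal E$,
$$aP_N(z)=\sum_{x\in X_z}\Psi_N(x)\big(F_{N,a}(x)+o(|a|_N)\big).$$

**The Szegő weight.** Suppose $\chi$ is irreducible. By Lemma 4, the positive densities on a cell are distinct. Number the sheets by decreasing density, and take unit vectors $e_j\in E_{x_j}$. The Gram determinant formula for the distance to a subspace turns (3.4) into a norm with a scalar weight:
$$\|F\|_N^2=\oint_{\partial\Omega}|F\Psi_N|^2e^{-Ny}\,w\,|dz|,\qquad w(x_j)=\frac{\det(e_iBe_l^*)_{i,l\le j}}{\det(e_iBe_l^*)_{i,l<j}} .$$
If $B$ commutes with $Q$, then $w$ is the eigenvalue of $B$, as in [1]. In general, $w$ depends on the order of the equilibrium densities.

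## 4. Proof of Theorem B

On a cell $J$, let $\theta_l$ be a real primitive of $\pi r_l$. Suppose $\rho_j=r_l$. By (3.2) and Lemma 3(c), the function
$$\Psi_{N,\pm}(x_j)\,e^{-Ny_j/2\pm iN\theta_l}$$
is a unimodular constant times $\exp\sum_i\beta_{N,i}k_i$, with fixed functions $k_i\in C(\overline J)$. These functions therefore form a precompact family in $C(\overline J)$.

It suffices to show that every sequence of pairs $(N,a_N)$ with $N\to\infty$ has a subsequence along which the theorem holds. So we assume from now on that all these functions converge uniformly. Then
$$T^\pm_{N,l}F=e^{\mp iN\theta_l}\,\Theta_l\,b^\pm_{N,l}F,\qquad b^\pm_{N,l}F:=e^{\pm iN\theta_l}\sum_{j:\,\rho_j=r_l}(F\Psi_N)_\pm(x_j)\,e^{-Ny_j/2}, \tag{4.1}$$
and the operators $b^\pm_{N,l}:H\to L^2(J)$ converge in norm. Consequently the forms $\langle\,,\rangle_N$ converge in norm to an inner product $\langle\,,\rangle_*$ equivalent to that of $H$.

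We use two elementary facts. First, by Lemma 3, uniformly for $t$ in compact subsets of $J$,
$$\psi(x_j(t+i\eta))=\psi(x_j(t))+\pi\rho_j(t)|\eta|+O(\eta^2),\qquad \operatorname{Im}\theta_l(t+i\eta)=\pi r_l(t)\eta+O(\eta^2). \tag{4.2}$$
Here $\psi(x_j(t))\le0$, with equality if $\rho_j>0$.

Second, for any $M$, a function $\phi\in C_c^\infty(J)$ has an extension $\tilde\phi$ with $\bar\partial\tilde\phi=O(|\eta|^M)$, supported in as thin a strip as we wish. To get one, multiply $\sum_{n\le M}\phi^{(n)}(t)(i\eta)^n/n!$ by a cutoff in $\eta$.

### 4.1. Asymptotic orthogonality

**Lemma 6.** *Let $F,\tilde F\in H$.*

(a) $\langle T_NF,T_N\tilde F\rangle_B\to\langle F,\tilde F\rangle_*$.

(b) *Let $p_N$ be row polynomials of degree at most $N$, and suppose that $f_N=p_Ne^{-NQ/2}$ has bounded norm $\|f_N\|_B$. Then $\langle f_N,T_NF\rangle_B-\langle\hat p_N,F\rangle_N\to0$.*

*Proof.* (a) Expand using (4.1). In each cross term the amplitude converges in $L^1(J)$, and the phase has nonvanishing derivative on $J$. These terms tend to zero by the Riemann–Lebesgue lemma.

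(b) Put $f_{N,j}=f_N\Pi(x_j)$. This equals $(\hat p_N\Psi_N)_\pm(x_j)e^{-Ny_j/2}$ for both signs. Since $\Theta_l$ is self-adjoint and annihilates $V_l$,
$$\langle f_N,T^\pm_{N,l}F\rangle_t=\langle T^\pm_{N,l}\hat p_N,T^\pm_{N,l}F\rangle_t+\sum_{j:\,\rho_j<r_l}\langle f_{N,j}e^{\pm iN\theta_l},\Theta_lb^\pm_{N,l}F\rangle_t .$$
It remains to show that $u_N=f_{N,j}e^{\pm iN\theta_l}$ tends weakly to $0$ in $L^2(J)$ when $\rho_j<r_l$. This sequence is bounded, so it suffices to test against $\phi\in C_c^\infty(J)$.

Each $u_N$ is holomorphic near $J$. By (3.3), Lemma 5(a) and (4.2), there is an $M$ such that
$$|u_N(t\pm i\eta)|\le C\eta^{-M}e^{-cN\eta}$$
for $t\in\operatorname{supp}\phi$ and small $\eta>0$. Apply Stokes' formula to $\tilde\phi u_N$ in the corresponding half-plane. It gives
$$\Big|\int\phi u_N\,dt\Big|\le C\int_0^\infty e^{-cN\eta}\,d\eta\to0 .\qquad ∎$$

### 4.2. A $\bar\partial$ estimate

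Fix a smooth metric on $X$, and a small compact neighbourhood $U$ of $S$ whose projection avoids $\mathcal E\cup\{\infty\}$. Sections of $E((N-1)D)$ are sections of $E$ that may have poles of order $N-1$ on $D$.

**Lemma 7.** *Let $N$ be large, and let $\alpha$ be a bounded $E$-valued $(0,1)$-form supported in $U$. There is a continuous section $u$ of $E((N-1)D)$ with $\bar\partial u=\alpha$ and*
$$\sup|u|e^{-NG}\le CN\sup|\alpha|e^{-NG}.$$

*Proof.* We use Hörmander's estimate [9, Ch. VIII, §6] in the following form. Take a Hermitian holomorphic vector bundle on $X$ whose tensor product with the anticanonical bundle has curvature at least the area form. Then $\bar\partial u=\alpha$ has a solution with $\|u\|_{L^2}\le C\|\alpha\|_{L^2}$, where $C$ is absolute.

Since $D$ meets every component of $X$, the bundle $\mathcal O_X(D)$ has a smooth metric $e^{-2G^0}$ of positive curvature. The difference $G^0-G$ is bounded.

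Let $G^{(N)}$ be obtained from $G$ by radial mollification at scale $1/N$, in the coordinate $z$ near $S$. It is smooth and subharmonic, equals $G$ away from $S$, and satisfies $|G^{(N)}-G|\le C/N$.

Give $E((N-1)D)$ the metric $|u|^2e^{-2\varphi_N}$, where
$$\varphi_N=(N-1-n_0)G^{(N)}+n_0G^0=(N-1)G+O(1).$$
For a large fixed $n_0$, the curvature condition holds for all $N>n_0$. This gives a solution with
$$\|ue^{-(N-1)G}\|_{L^2}\le C\sup|\alpha|e^{-NG}.$$

Now work in finitely many local frames. On a disc of radius $1/N$ centred at $x$, the Cauchy–Pompeiu formula shows that $u$ is continuous and that
$$|u(x)|\le CN\|u\|_{L^2}+CN^{-1}\|\bar\partial u\|_{L^\infty}.$$
By Lemma 3(a), the weight, written in these frames, varies by a bounded factor on such a disc. Since $G$ is bounded below, the estimate follows. ∎

### 4.3. Trial polynomials

**Lemma 8.** *Let $F_N\in H_N$ have leading coefficient $a_N$, and suppose $F_N\to F$ in $H$. For every $\epsilon>0$ there are row polynomials $q_N=a_Nz^N+O(z^{N-1})$ with*
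$$\limsup\|q_Ne^{-NQ/2}-T_NF\|_B\le C\epsilon ,$$
*where $C$ is independent of $\epsilon$.*

*Proof.* **Step 1: vanishing at the exceptional points.** Let $Z$ be the finite set of zeros of $R$ on $S$. It contains the endpoints of $S$. Let $n$ be the largest order of these zeros. Let $\mathcal A\subset\mathcal O$ consist of the sections that vanish to order $4n+6$ at all points of $\partial\Omega$ over $Z$.

By Lemma 5(b), $\mathcal A$ is dense. So $\mathcal J$ has a linear right inverse $\iota:\mathcal J(H)\to\mathcal A$. Take $F^0\in\mathcal A$ close to $F$ and put
$$\tilde F_N=F^0+\iota\mathcal J(F_N-F^0).$$
These sections converge in a fixed finite-dimensional subspace of $\mathcal A$, and $\mathcal J\tilde F_N=\mathcal JF_N$. If $F^0$ is close enough to $F$, then $\lim\|\tilde F_N-F\|_H\le\epsilon$. So it suffices to approximate $T_N\tilde F_N$.

Put $s_N=\tilde F_N\Psi_N$. By (4.1),
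$$T_N\tilde F_N=\sum_{x\in S\cap X_t}(s_{N,+}+s_{N,-})(x)\,e^{-Ny(x)/2}-\sum_{J,l,\pm}\mathbf 1_J\,e^{\mp iN\theta_l}(1-\Theta_l)b^\pm_{N,l}\tilde F_N . \tag{4.3}$$
We approximate each sum by a section of $E$ that is nearly holomorphic across $S$.

**Step 2: the first sum.** Let $(t_1,t_2)$ be a component of $S\setminus Z$, and put $\ell(t)=(t-t_1)(t_2-t)$. Consider the lens
$$\{t+i\eta:\ t_1<t<t_2,\ |\eta|\le\tau\ell(t)\}$$
on the corresponding sheet. For small $\tau$ these lenses are disjoint and lie in $U$, and $s_N(x^\sharp)$ is defined on them.

In the lens, $R(t+i\eta)/R(t)=1+O(\tau)$. In its upper half, therefore, $\partial_\eta\psi=\operatorname{Re}\sqrt{-R}\ge c\,\ell(t)^n$. By symmetry,
$$\psi\ge c|\eta|\,\ell(t)^n\quad\text{throughout the lens.} \tag{4.4}$$

Let $\kappa_0\in C_c^\infty(-1,1)$ equal $1$ on $[-\frac12,\frac12]$. Put $\kappa=\kappa_0\big(\eta/(\tau\ell(t))\big)$ in each lens and $\kappa=0$ elsewhere. Define
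$$\sigma_N^0(x)=s_N(x)+\kappa(x)\,s_N(x^\sharp).$$
This section is holomorphic across $S\setminus Z$, where it equals $s_{N,+}+s_{N,-}$. Because $\tilde F_N\in\mathcal A$, it is Lipschitz near $Z$.

Where $\bar\partial\kappa\ne0$, we have $|\eta|\asymp\ell$, $|\bar\partial\kappa|\le C/\ell$, and $|\tilde F_N(x^\sharp)|\le C\ell^{2n+3}$. By (3.1) and (4.4), on $U$,
$$|\bar\partial\sigma_N^0|\,e^{-NG}\le C\ell^{2n+2}\exp(-cN\ell^{n+1})\le CN^{-2}.$$

On $\Lambda\setminus S$ we have $|\sigma^0_N|e^{-Ny/2}\le Ce^{-N(y/2-G)}$. This tends to zero in $L^2(\Lambda\setminus S,\|B\|\,dt)$, by Lemma 3(d) and dominated convergence.

**Step 3: the second sum.** The function $(1-\Theta_l)b^\pm_{N,l}\tilde F_N$ takes values in $V_l$ and converges in $L^2(J)$. So for large $N$ it is within $\epsilon$ of $\sum_{j:\rho_j>r_l}\phi\,\Pi(x_j)$, for a fixed row-valued $\phi\in C_c^\infty(J)$.

Extend $\phi$ with $\bar\partial\tilde\phi=O(\eta^2)$. For each $j$ with $\rho_j>r_l$, consider the section
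$$\tilde\phi(z)\,\Pi\;e^{Ny/2\mp iN\theta_l(z)}$$
near $x_j(J)$, extended by zero. If the strip is thin enough, (4.2) bounds its $\bar\partial$ derivative by
$$C\eta^2e^{-cN|\eta|}e^{NG}\le CN^{-2}e^{NG}.$$

Subtract these finitely many sections from $\sigma_N^0$ and call the result $\sigma_N$. By (4.3),
$$\limsup\|\operatorname{Tr}(\sigma_Ne^{-Ny/2})-T_N\tilde F_N\|_B\le C\epsilon ,$$
with $C$ independent of $\epsilon$.

**Step 4: correction.** Apply Lemma 7 to $\alpha=\mathbf 1_U\bar\partial\sigma_N$. We obtain $u_N$ with $|u_N|\le CN^{-1}e^{NG}$. Hence $\|\operatorname{Tr}(u_Ne^{-Ny/2})\|_B\to0$.

The section $\sigma_N-u_N$ is meromorphic on $X$, with poles only on $Y\cup D$. So $q_N=\operatorname{Tr}(\sigma_N-u_N)$ is rational.

Over a neighbourhood of $\mathcal E\cup\{\infty\}$ we have $\sigma_N=\tilde F_N\Psi_N$, and $u_N$ is a holomorphic section of $E((N-1)D)$. Since $\mathcal J\tilde F_N=\mathcal JF_N$, the function $q_N$ has no finite poles and equals $a_Nz^N+O(z^{N-1})$.

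Finally, $q_Ne^{-NQ/2}=\operatorname{Tr}\big((\sigma_N-u_N)e^{-Ny/2}\big)$, because sections of $E$ are left eigenvectors of $Q$. ∎

### 4.4. Conclusion

Normalize $|a_N|_N=1$, and put
$$F_N=F_{N,a_N},\qquad p_N=a_NP_N,\qquad f_N=p_Ne^{-NQ/2}.$$

Write $\langle\cdot,\cdot\rangle_N=\langle\mathcal M_N\cdot,\cdot\rangle_H$. The operators $\mathcal M_N$ converge in norm to an invertible operator. By minimality, $\mathcal M_NF_N$ lies in the finite-dimensional space $(\ker\mathcal J)^\perp$, and by (3.5) it is bounded. So along a subsequence $F_N\to F$ in $H$.

By orthogonality, $p_N$ minimizes $\|pe^{-NQ/2}\|_B$ among row polynomials $p=a_Nz^N+O(z^{N-1})$. Lemmas 8 and 6(a) therefore give
$$\limsup\|f_N\|_B\le\|F\|_* .$$

The section $\hat p_N-F_N\in H_N$ has leading coefficient zero, so it is orthogonal to $F_N$ for $\langle\,,\rangle_N$. By Lemma 6(b) and (3.3),
$$\langle f_N,T_NF\rangle_B=\langle\hat p_N,F_N\rangle_N+o(1)=\|F_N\|_N^2+o(1)\to\|F\|_*^2 .$$
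Also $\|T_NF\|_B\to\|F\|_*$. Expanding the square gives $\|f_N-T_NF\|_B\to0$. This proves (a) and (c).

For any $\tilde F\in H$, Lemma 6 now gives
$$\langle\hat p_N,\tilde F\rangle_*=\langle f_N,T_N\tilde F\rangle_B+o(1)=\langle T_NF,T_N\tilde F\rangle_B+o(1)\to\langle F,\tilde F\rangle_* .$$
Thus $\hat p_N-F_N\to0$ weakly in $H$. By Lemma 5(a) and Montel's theorem, it tends to zero locally uniformly on $\Omega\setminus Y$. This proves (b). ∎

## 5. Proof of Theorem A

**Step 1: normalization.** On $\mathcal D$ define the holomorphic $k\times d$ matrix
$$K_N(z)=\sum_{x\in X_z}\frac{LP_N(z)\Pi(x)}{\Psi_N(x)},\qquad\text{so that}\qquad LP_N=K_N\sum_{X_z}\Psi_N\Pi . \tag{5.1}$$
The matrix $K_N(\infty)=L\sum_{\xi\in D}\Pi(\xi)/\lambda_N(\xi)$ has rank $k$.

Multiplying $L$ on the left, or $\tilde L$ on the right, by an invertible matrix changes $A_N$ only by a constant factor. So we may assume that $K_N(\infty)$ has orthonormal rows and $\tilde L$ has orthonormal columns.

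Each row $a$ of $L$ then has $|a|_N=1$. By (3.3), (3.5) and Theorem B(c), $\widehat{aP_N}$ is bounded in $H$. By Lemma 5(a), the $K_N$ are locally uniformly bounded on $\mathcal D$, and $\|K_N\|\le C\delta^{-C}$.

Let $d\mathsf s$ be spherical area. We claim that, with this normalization and for $N\ge N_0$,
$$\int_{\hat{\mathbb C}}\big|\log|A_N|-N\Phi_k\big|\,d\mathsf s\le C. \tag{5.2}$$
This implies the theorem. Indeed, $\Phi_k-k\log|z|$ is continuous and subharmonic near $\infty$. So on the sphere,
$$\frac1{2\pi}\Delta\big(\log|A_N|-N\Phi_k\big)=\sum_{A_N(\zeta)=0}\delta_\zeta-kN\nu_k ,$$
where the sum includes the zeros placed at $\infty$. Testing against $\varphi$ gives (1.3).

To prove (5.2), it suffices to show that every sequence of normalized data $(N,L_N,\tilde L_N)$ with $N\to\infty$ has a subsequence on which the integral is bounded. Pass to a subsequence with $\tilde L_N\to\tilde L$ and $K_N\to K$ locally uniformly on $\mathcal D$. Both $\tilde L$ and $K(\infty)$ have rank $k$.

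**Step 2: expansion over the sheets.** Suppose first that $k<d$, and let $x_1,\dots,x_d$ be the local branches. For each $k$-element set $I\subset\{1,\dots,d\}$, put
$$\Psi_{I,N}=\prod_{j\in I}\Psi_N(x_j),\qquad g_I=\sum_{j\in I}g(x_j),\qquad \Pi_I=\wedge^k\Big(\sum_{j\in I}\Pi(x_j)\Big).$$
If $k=d$, use a single index $I$, with $\Psi_{I,N}=\prod_{X_z}\Psi_N^{m}$, $g_I=\sum_{X_z}mg$ and $\Pi_I=1$.

In both cases the $\Pi_I$ have rank one and sum to the identity. By (5.1),
$$A_N=\sum_If_{I,N}\Psi_{I,N},\qquad f_{I,N}=(\wedge^kK_N)\,\Pi_I\,(\wedge^k\tilde L_N),\qquad \max_I|\Psi_{I,N}|\asymp e^{N\Phi_k}.$$
The coefficients converge locally uniformly to $f_I=(\wedge^kK)\,\Pi_I\,(\wedge^k\tilde L)$.

*No $f_I$ vanishes identically.* The rows $(\wedge^kK)\Pi_I$ sum to $\wedge^kK\not\equiv0$. Under each hypothesis of the theorem, continuation in $\mathcal D$ permutes them transitively. So none of them vanishes identically. The same holds for the columns $\Pi_I(\wedge^k\tilde L)$. Since $\Pi_I$ has rank one, $f_I\not\equiv0$.

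*The $g_I$ are pairwise distinct.* In case 1 there is nothing to prove, and in case 2 this is Lemma 4. In case 3, suppose $g_I\equiv g_{\tilde I}$, with $i\in I\setminus\tilde I$ and $j\in\tilde I\setminus I$. Continue the identity along a loop that transposes $i$ and $j$, and subtract. This gives $g(x_i)\equiv g(x_j)$, contrary to Lemma 4.

**Step 3: the Wronskian.** Let $s=\binom dk$ and $g_{I,N}=\Psi_{I,N}'/(N\Psi_{I,N})$. Define the $s\times s$ matrix
$$\mathcal V_N=\Big((N^{-1}\partial_z+g_{I,N})^rf_{I,N}\Big)_{0\le r<s,\ I}.$$
Then
$$N^{-r}A_N^{(r)}=\sum_I(\mathcal V_N)_{r,I}\,\Psi_{I,N},\qquad 0\le r<s. \tag{5.3}$$

By (3.2), $g_{I,N}\to g_I$ locally uniformly and $|g_{I,N}|\le C\delta^{-C}$. Cauchy's estimates on discs of radius $c\,\delta(z)$ give
$$\|\mathcal V_N\|\le C\delta^{-C}. \tag{5.4}$$
Moreover $\det\mathcal V_N$ converges to $\prod_If_I$ times the Vandermonde determinant of the $g_I$. By Step 2, this limit is not identically zero.

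Fix the upper or the lower half-plane. Continuation permutes the columns of $\mathcal V_N$, so $(\det\mathcal V_N)^2$ is single-valued there. By (5.4), it has poles of bounded order on $\mathcal E$. Remove them with a fixed finite Blaschke product $\mathsf b$.

The function $v_N=\log|\mathsf b\,(\det\mathcal V_N)^2|$ is subharmonic in the half-plane. It is bounded above by the integrable function $C+C|\log\delta|$. For large $N$ it is bounded below at a fixed point $z_0$, chosen where the limit is nonzero.

Map the half-plane onto the unit disc by a Möbius transformation that sends $z_0$ to $0$. Area on the disc is comparable to $d\mathsf s$. The sub-mean value inequality then bounds the integral of the negative part of $v_N$. Since $\log|\mathsf b|$ is integrable, the two half-planes together give
$$\int_{\hat{\mathbb C}}\big|\log|\det\mathcal V_N|\big|\,d\mathsf s\le C. \tag{5.5}$$
In particular, (5.3) shows that $A_N\not\equiv0$.

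**Step 4: the two-sided bound.** The case $r=0$ of (5.3), together with (5.4), gives
$$\log|A_N|-N\Phi_k\le C+C|\log\delta| .$$
Solving (5.3) for the $\Psi_{I,N}$ by Cramer's rule gives
$$N\Phi_k-\log|A_N|\le C+C|\log\delta|-\log|\det\mathcal V_N|+\sum_{r<s}\log^+\Big|\frac{A_N^{(r)}}{N^rA_N}\Big| .$$

For any nonzero polynomial $p$ of degree at most $kN$,
$$\int\Big|\frac{p'}{Np}\Big|\,d\mathsf s\le k\sup_{\zeta\in\mathbb C}\int\frac{d\mathsf s(z)}{|z-\zeta|}\le C .$$
Each nonzero quotient $A_N^{(r)}/(N^rA_N)$ is a product of $r$ quotients of the form $p'/(Np)$. So the last sum has bounded integral. Together with (5.5), this proves (5.2) and Theorem A. ∎
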